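# An optimal criterion for thermalization in classical and quantum harmonic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one number, computed from the normal modes, controls the thermalization of every observable of a subsystem of a classical, bosonic or fermionic harmonic system. For any initial state and observation time $t$, the time-averaged relative entropy between the subsystem and its equilibrium state is at most $\eta_t$ times the initial relative entropy of the whole system. The constant is optimal at every temperature (in the quantum case, when correlations with an idle spectator are allowed). As a consequence, time averages obey the Chernoff bound of $1/\eta_t$ independent equilibrium measurements. For $m$ randomly rotated modes out of $N$, with a bounded density of states, $\eta_t=\mathcal O((m+\log N)/N+1/t)$. No assumption on degeneracies or resonances is needed for the criterion itself.

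*Introduction.*— Khinchin argued that statistical mechanics works because systems are large and the relevant observables are special, whether or not the dynamics is ergodic [1]. Harmonic systems are a natural test of this idea in both classical (CM) and quantum (QM) mechanics. One compares the ensemble average of an observable $O$ with

$$\overline O_t=\frac1t\int_0^t ds\,O(s),\tag{1}$$

where in QM $O(s)$ is an expectation value.

Cattaneo *et al.* [2] proved that the two typically agree for the energy of a single randomly rotated mode. They assume non-degenerate frequencies and eigenvectors uniform on the sphere, and show that the relative variance of $\overline O_\infty$ over microcanonical initial conditions is $\mathcal O(1/N)$. Related results for the classical chain are reviewed in [3]. In QM, weak eigenstate thermalization has been studied for few-body observables of quadratic models [4], and holds with exponential bounds in translation-invariant lattices [5]. Relaxation is known for clustering initial states [6] and after local perturbations of equilibrium [7]. Recent works treat subsystems of a perturbed XX chain [8] and macroscopic observables at finite times [9].

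Here we extend the result of [2] to all observables of large subsystems, to finite times and to arbitrary harmonic Hamiltonians. The variance estimate becomes an exponential bound, and the condition for thermalization turns out to be necessary as well as sufficient. Everything follows from an entropy inequality that holds for every initial state.

In CM this inequality is an application of the geometric Brascamp–Lieb inequality in entropic form [10,11], whose semigroup proof we follow. Quantum versions are known for fermions at infinite temperature [12] and for the von Neumann entropy of bosons [13]. At the level of variances, the maximal correlation of a bosonic Gaussian state is known to be attained on linear observables [14]. Our main technical step is a sharp relative-entropy inequality for an arbitrary bosonic or fermionic Gaussian reference state, which to our knowledge is new.

*Model.*— In the notation of [2],

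$$H=\sum_{j=1}^N\omega_j\,o_j^*o_j,\qquad o_j(s)=e^{-i\omega_js}o_j,\qquad\omega_j>0,\tag{2}$$

where $o_j$ is a complex amplitude in CM and an annihilation operator in QM. Fermionic states are assumed to commute with parity. Let $\mathcal L$ be the complex span of the $o_j$ and $o_j^*$.

A *subsystem* $A$ is specified by a nonzero subspace $\mathcal L_A\subset\mathcal L$ closed under $*$. In QM we require it to be spanned by $m$ canonical modes and their adjoints. Examples are a set of rotated modes, or the positions and momenta of $m$ particles. An observable of $A$ is any function of these variables, and $\rho_A(s)$ is the marginal at time $s$ of the initial state $\rho$.

We fix a centered, faithful Gaussian *reference state* $\sigma$, with averages $\langle\cdot\rangle$. The main example is the Gibbs state. Its populations $n_j=\langle o_j^*o_j\rangle$ are $1/\beta\omega_j$ in CM and $1/(e^{\beta\omega_j}\mp1)$ in QM. Upper signs always refer to bosons and lower signs to fermions.

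Equip $\mathcal L$ with the norm $\|L\|^2=\langle L^*L\rangle$. Let $P(s)$ be the orthogonal projector onto the evolved subspace $\mathcal L_A(s)$, and define

$$\eta_t=\Big\|\frac1t\int_0^tds\,P(s)\Big\|.\tag{3}$$

This is the largest eigenvalue of a $2N\times2N$ matrix. Taking the trace shows that $\eta_t\ge m/N$ for $m$ modes.

*Thermalization criterion.*— Let $D$ denote relative entropy. Our main result is that, **in CM and QM, every initial state $\rho$ satisfies**

$$\overline{D(\rho_A\|\sigma_A)}_t\le\eta_t\,D(\rho\|\sigma).\tag{4}$$

In QM the system may also be correlated with a finite-dimensional spectator $R$ that does not evolve (for fermions, $R$ is a finite set of fermionic modes). Then

$$\overline{D(\rho_{AR}\|\sigma_A\otimes\rho_R)}_t\le\eta_t\,D(\rho\|\sigma\otimes\rho_R).\tag{5}$$

**For every $H$, $\sigma$, $A$ and $t$, $\eta_t$ is the smallest possible constant in Eq. (4) for CM and in Eq. (5) for QM.** Derivations are given in the Supplemental Material.

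For the Gibbs state, $D(\rho\|\sigma)$ is $\beta$ times the excess free energy. It equals $\beta W$ if $\rho$ is prepared from equilibrium by any unitary or canonical transformation performing work $W$. By Pinsker's inequality, the whole state of $A$ is then close to equilibrium at most times in $[0,t]$ whenever $\beta W\ll1/\eta_t$.

Next, let the initial condition be random: a phase point in CM, or a state such as an energy eigenstate in QM. Suppose only that the average initial state is at most $\kappa\sigma$. For every bounded observable $O$ of $A$ and real $\lambda$,

$$\mathbb E\,e^{\lambda\overline O_t/\eta_t}\le\kappa\Big[\overline{\langle e^{\lambda O}\rangle}_t\Big]^{1/\eta_t}.\tag{6}$$

By truncation, this extends to observables bounded below, such as mode energies. If $O$ takes values in an interval of length $\Delta$, then

$$\mathrm{Prob}\Big(\big|\overline O_t-\overline{\langle O\rangle}_t\big|\ge\epsilon\Delta\Big)\le2\kappa\,e^{-2\epsilon^2/\eta_t}.\tag{7}$$

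For stationary $\sigma$ the bars over ensemble averages can be dropped.

In CM, Eqs. (4), (6) and (7) also hold with $\sigma$ replaced by the exact microcanonical distribution, provided $\eta_t$ is replaced by twice its Gibbs value. Quantum energy shells are treated in Appendix B.

For stationary $\sigma$, the constant has a spectral meaning. Let $\Pi_I$ project $\mathcal L$ onto the frequencies $\pm\omega_j$ lying in a closed interval $I$, and set $w(\delta)=\max_{|I|=\delta}\|\Pi_IP(0)\|^2$. Then

$$\frac4{\pi^2}\,w(2\pi/t)\le\eta_t\le\frac{\pi^2}2\,w(2\pi/t),\qquad\eta_\infty=w(0).\tag{8}$$

Thus all observables of $A$ typically thermalize by time $t$ if no *linear* observable of $A$ has appreciable weight in a frequency window of width $1/t$. Appendix A shows that the condition $\eta_\infty\to0$ cannot be weakened. This is a quantitative, finite-$N$ counterpart of the theorem that a stationary Gaussian process is ergodic exactly when its spectral measure has no atoms [15].

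*Randomly rotated modes.*— Let $A$ consist of $m$ of the modes $\tilde o_k=\sum_jC_{kj}o_j$, with $C$ Haar orthogonal or Haar unitary. Let $\sigma$ be a product of thermal states of the normal modes.

The relevant weights are $g_j=n_j$ in CM, and the two families $g_j=n_j$ and $g_j=1\pm n_j$ in QM. Define

$$N^*=\min_g\frac{\sum_jg_j}{\max_jg_j},\qquad f(\delta)=\max_g\max_{|I|=\delta}\frac{\sum_{\omega_j\in I}g_j}{\sum_jg_j}.$$

There is an absolute constant $K$ such that, for each $t\le\infty$, with probability at least $1-(N^*)^{-2}$ over $C$,

$$\eta_t\le K\Big[\frac{m+\log N^*}{N^*}+f(2\pi/t)\Big].\tag{9}$$

We now consider three kinds of initial conditions, parallel to those of [2]. To state simple rates, we assume that the $\beta\omega_j$ lie in a fixed compact subset of $(0,\infty)$, and that each window of width $\delta$ contains $\mathcal O(\log N+N\delta)$ frequencies.

*Case 1: equilibrium ensembles.*— Here $N^*$ is of order $N$, so

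$$\eta_t=\mathcal O\Big(\frac{m+\log N}N+\frac1t\Big).\tag{10}$$

Any given bounded observable of $m=o(N)$ modes therefore thermalizes typically. The time needed for a prescribed accuracy and confidence does not grow with $N$. At long times, the exceptional initial conditions have probability at most $2\exp[-c\epsilon^2N/(m+\log N)]$ for some $c>0$. By a union bound, a given single-mode observable thermalizes on all $N$ modes simultaneously once $t\gg\log N$.

*Case 2: a subset of the normal modes is excited.*— The results remain valid if $n_j=0$ outside a set $S$ with $|S|\ge m$. This includes the restricted microcanonical ensemble of [2]. With Gibbs populations on $S$, $N^*$ is of order $|S|$. For non-degenerate frequencies, Eq. (9) gives $\eta_\infty=\mathcal O((m+\log|S|)/|S|)$. Time averages therefore typically agree with the restricted ensemble as soon as $|S|\gg m$, however large $N$ is.

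*Case 3: initial conditions far from equilibrium.*— Take $C$ unitary. Let $\sigma$ be a product of thermal states of the *rotated* modes, with an arbitrary deterministic profile of populations $\nu_k$. We keep the $\nu_k$ in a fixed compact interval of $(0,\infty)$, or of $(0,1)$ for fermions. This state is generally not stationary, and its excess free energy can be extensive.

Let $\gamma$ be the product state with all populations equal to $\nu_{\rm av}=\sum_k\nu_k/N$. Then Eq. (10) still holds, and

$$\mathbb E_C\,\overline{D(\sigma_A\|\gamma_A)}_t=\mathcal O\Big(\frac{m(m+\log N)}N+\frac mt\Big).\tag{11}$$

Suppose $m\ll\sqrt N$ and $t\gg m$. By Eqs. (4) and (11), for most $C$, every initial state with $D(\rho\|\sigma)\ll1/\eta_t$ is close to $\gamma_A$ on $A$, in trace norm, at most times. Equipartition thus holds for the entire local state. As in [2], the common population need not be the thermal one.

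In CM with $m=1$, we can also treat any single phase point chosen independently of $C$. Use the weights $g_j=|o_j(0)|^2$ in $f$. Then $\overline O_t$ is within $\epsilon\Delta$ of the average of $O$ over the sphere $\sum_j|o_j|^2=\sum_jg_j$, except for a set of rotations of probability at most $2\exp[-2\epsilon^2/(\pi^2f(2\pi/t))]$.

*Application to Hamiltonians with delocalized eigenvectors.*— Randomness is not needed. Consider the Gibbs state of a fixed $H=\sum_{kl}M_{kl}\tilde o_k^*\tilde o_l$, diagonalized by $C$, and let $A$ be a set of sites. Let $r$ be the largest ratio of two weights in the same family. For a non-degenerate spectrum,

$$\Lambda/r\le\eta_\infty\le r\Lambda,\qquad\Lambda=\max_j\sum_{k\in A}|C_{kj}|^2.\tag{12}$$

At bounded $r$, the criterion says only that no eigenvector keeps a finite weight on $A$.

As an example, let $A$ consist of $m$ momenta of the uniform classical chain with fixed ends. Then $\eta_\infty\le m/(N+1)$ and $\eta_t=\mathcal O(m/N+m/\sqrt t)$. If $O$ indicates whether one momentum lies in a given set, the microcanonical ensemble satisfies

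$$\mathrm{Prob}\big(|\overline O_\infty-\langle O\rangle_{\rm mc}|\ge\epsilon\big)\le2e^{-(N+1)\epsilon^2}\tag{13}$$

for every $N$, including those with resonant frequencies.

*Conclusions.*— Thermalization of all observables of a subsystem reduces to one eigenvalue problem for linear observables, with the same form in CM and QM. That eigenvalue gives the observation time required, the admissible excess free energy, and an exponential bound on the fraction of exceptional initial conditions.

Two limitations remain. We have not shown that $\eta_t$ is optimal in QM when spectators are excluded. Also, a prescribed pure state generally has extensive relative entropy, so Eq. (4) does not show that it thermalizes. Results for specific pure states, such as [8], are complementary to ours.

## Appendix A: Necessity of the criterion

Let $\sigma$ be the Gibbs state. By Eq. (8), there are a unit vector $L\in\mathcal L_A$ and a frequency $\nu$ such that $L_\nu=\Pi_{\{\nu\}}L$ has $\|L_\nu\|^2=\eta_\infty$. The observable $O=L^*L$ has $\langle O\rangle=1$, and its long-time average is $\sum_{\nu'}L_{\nu'}^*L_{\nu'}$.

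In CM, $|L_\nu|^2$ is exponentially distributed with mean $\eta_\infty$. Hence

$$\mathrm{Prob}(\overline O_\infty\ge x)\ge e^{-x/\eta_\infty}.\tag{14}$$

On the energy surface $H=N/\beta$, the right side becomes $(1-x/(N\eta_\infty))_+^{N-1}$. If $\eta_\infty$ does not vanish, the time average of $O$ therefore exceeds twice its ensemble average with non-vanishing probability.

For rotated or local modes, $L$ can be chosen to contain only the $o_j$ or only the $o_j^*$. Then $\langle e^{\lambda O}\rangle=1/(1-\lambda)$, and Eq. (6) gives the upper bound $e^{-(x-1-\log x)/\eta_\infty}$ for $x>1$. So $1/\eta_\infty$ is the true scale of the exponent.

In QM, take rotated or local modes, choose $L$ in the same way, and assume $\beta\omega_j\le B$. Sample joint eigenstates of $H$ and $\sum_{\nu'}L_{\nu'}^\dagger L_{\nu'}$ with their Gibbs weights. The terms of this sum are independent, and Wick's theorem gives

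$$\mathrm{Var}[\overline O_\infty]\ge\|L_\nu\|^2\|L_\nu^\dagger\|^2\ge e^{-B}\eta_\infty^2.$$

The relative variance used in [2] can thus vanish only if $\eta_\infty\to0$.

## Appendix B: Quantum energy shells

Divide the energy axis into shells of width $1/\beta$. If a shell has Gibbs weight $Q$, its microcanonical state is at most $(e/Q)\sigma$. Equation (7) then applies, with $\kappa=e/Q$, to a uniformly chosen vector of any orthonormal basis of the shell (of definite parity, for fermions).

We have $\mathrm{Var}[\beta H]=\sum_j(\beta\omega_j)^2n_j(1\pm n_j)\le N$. By Chebyshev's inequality, $\mathcal O(N^{2/3})$ shells carry all but $\mathcal O(N^{-1/3})$ of the weight. The shells with $Q<1/N$ therefore have total weight $\mathcal O(N^{-1/3})$, and all others have $\kappa\le eN$.

The microcanonical state is stationary. By Eq. (4) and Pinsker's inequality, its average of $O$ differs from $\langle O\rangle$ by at most $\Delta\sqrt{\eta_\infty\log\kappa/2}$. Microcanonical thermalization is thus typical in these shells whenever $\eta_t\log N\to0$.

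---

# Supplemental Material

## I. Derivation of Eqs. (4) and (5)

In the Heisenberg picture, $\rho_A(s)$ and $\sigma_A(s)$ are the marginals of the fixed states $\rho$ and $\sigma$ on $\mathcal L_A(s)$.

Consider the map that sends a square-integrable family $L_s\in\mathcal L_A(s)$ to its average $\overline L_t$. Its adjoint sends $M$ to the family $P(s)M$, so its squared norm is $\eta_t$. Thus $\eta_t$ is the smallest constant for which

$$\|\overline L_t\|^2\le\eta_t\,\overline{\|L\|^2}_t\tag{S1}$$

holds for all such families. A classical condition of this form appears in [16].

### Classical case

For completeness we recall the arguments of [10,11]. Choose real coordinates $y$ in which $\sigma$ is standard Gaussian. Each $P=P(s)$ is then a real orthogonal projector. By approximation, we may take $F=d\rho/d\sigma$ smooth and bounded between positive constants.

Along the Ornstein–Uhlenbeck flow $F_u$,

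$$D(\rho\|\sigma)=\int_0^\infty du\,J(F_u),\qquad J(F)=\int\frac{|\nabla F|^2}F\,d\sigma.$$

The marginal density $F_P=\mathbb E[F|Py]$ follows the same flow, and $\nabla F_P=\mathbb E[P\nabla F|Py]$. Cauchy–Schwarz gives $J(F_P)\le\int|P\nabla F|^2/F\,d\sigma$. The average of this bound over $s$ is at most $\eta_tJ(F)$. Integrating over $u$ proves Eq. (4).

In the coordinates associated with the Gibbs state, the microcanonical distribution is uniform on a sphere. We use the heat flow on this sphere, for which $J(F)=\sum_B\int(\partial_BF)^2/F$. Here $B$ runs over an orthonormal basis of antisymmetric matrices, and $\partial_B$ generates the corresponding rotation.

Let $J_P$ be the part of the sum orthogonal to the rotations of $\ker P$. The marginal $F_P$ is the average of $F$ over the orthogonal group of $\ker P$. Since $J_P$ is convex and invariant under this group, $J(F_P)=J_P(F_P)\le J_P(F)$.

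The component of $B$ orthogonal to these rotations is $PB+(1-P)BP$. Its squared Hilbert–Schmidt norm is at most $2\|PB\|_2^2$, whose time average is at most $2\eta_t\|B\|_2^2$. Hence the time average of $J_P(F)$ is at most $2\eta_tJ(F)$. This proves the microcanonical version.

### Quantum case

Write $[X,Y]_\mp=XY\mp YX$, and let $[X,Y]$ be the ordinary commutator. By the normal form of Gaussian states, there are canonical modes $c_j$ such that

$$\sigma\propto\prod_j(y_j/x_j)^{c_j^\dagger c_j},\qquad y_j=\langle c_j^\dagger c_j\rangle,\qquad x_j=\langle c_jc_j^\dagger\rangle=1\pm y_j.$$

Each marginal of $\sigma$ has such a normal form too. Put $\tau_R=1/\dim R$ and $\tau=\sigma\otimes\tau_R$, so that

$$D(\rho\|\sigma\otimes\rho_R)=D(\rho\|\tau)-D(\rho_R\|\tau_R).$$

**Step 1: regularization.** Call $\rho$ *regular* if $b^{-1}\tau\le\rho\le b\tau$ for some $b$. We claim that it suffices to treat regular states.

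Suppose $D(\rho\|\tau)<\infty$. Let $E_n$ project onto at most $n$ quanta of the $c_j$, and set

$$\rho^{(n)}=\Big(1-\frac1n\Big)\frac{E_n\rho E_n}{\mathrm{Tr}\,E_n\rho}+\frac\tau n.$$

These states are regular and converge to $\rho$ in trace norm. Data processing under the pinching $\{E_n,1-E_n\}$, together with convexity, gives $\limsup_nD(\rho^{(n)}\|\tau)\le D(\rho\|\tau)$. Lower semicontinuity and Fatou's lemma then carry Eq. (5) to the limit.

For regular $\rho$, operator monotonicity gives $\|\log\rho-\log\tau\|\le\log b$. Moreover, $\rho=\tau^{1/2}Z\tau^{1/2}$ with $Z$ bounded. Thus $\rho$ remains trace class after multiplication on both sides by polynomials in the modes, and its eigenvectors lie in the domains of these polynomials. This justifies the traces and rearrangements below for bosons. Marginals of regular states are regular.

**Step 2: entropy production.** Let $\rho_u=e^{u\mathcal G}\rho$ be the auxiliary damping flow, with

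$$\mathcal G=\sum_j\big(x_j\mathcal D[c_j]+y_j\mathcal D[c_j^\dagger]\big),\qquad\mathcal D[c]\rho=c\rho c^\dagger-\tfrac12\{c^\dagger c,\rho\}.$$

This is the standard thermal attenuator on each mode. It fixes $\tau$, hence preserves regularity with the same $b$, and $\rho_u\to\sigma\otimes\rho_R$ as $u\to\infty$.

Positivity of $D(\rho_v\|\rho_u)$ gives $D(\rho_v\|\tau)\ge\mathrm{Tr}\,\rho_v(\log\rho_u-\log\tau)$, with equality at $v=u$. This shows that $D(\cdot\|\tau)$ is Lipschitz in trace norm along the flow, and identifies its derivative almost everywhere. Therefore

$$D(\rho\|\sigma\otimes\rho_R)=\int_0^\infty du\,J(\rho_u),\qquad J(\rho)=-\mathrm{Tr}\big[(\mathcal G\rho)(\log\rho-\log\tau)\big].\tag{S2}$$

In an eigenbasis $\rho=\sum_kq_k|k\rangle\langle k|$, this reads

$$J(\rho)=\sum_{j,k,l}|\langle l|c_j|k\rangle|^2\,(x_jq_k-y_jq_l)\log\frac{x_jq_k}{y_jq_l}.\tag{S3}$$

**Step 3: a form independent of the modes.** Define a linear map $\Gamma$ on $\mathcal L$ by requiring $[\Gamma L,M]_\mp=\langle ML\rangle$ for all $M\in\mathcal L$. Introduce the current

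$$X(L)=L\rho\pm[\Gamma L,\rho]_\mp,$$

which is linear in $L$. Since $\Gamma c_j=y_jc_j$ and $\Gamma c_j^\dagger=\mp x_jc_j^\dagger$,

$$X(c_j)=x_jc_j\rho-y_j\rho c_j,\qquad X(c_j^\dagger)=\pm X(c_j)^\dagger.$$

Expanding the commutators shows that

$$\mathcal G\rho=\frac12\sum_j\Big([X(c_j),c_j^\dagger]\mp[X(c_j^\dagger),c_j]\Big).\tag{S4}$$

The tensor $\sum_j(c_j\otimes c_j^\dagger\mp c_j^\dagger\otimes c_j)$ is determined by the bracket $[\cdot,\cdot]_\mp$, which it inverts. So Eq. (S4) holds in any basis of canonical modes.

For $0<\theta<1$, define a linear functional and a positive definite form on $\mathcal L$:

$$\ell_{kl}(L)=\langle l|X(L)|k\rangle,\qquad h_{kl\theta}(L)=\theta q_k\langle LL^\dagger\rangle+(1-\theta)q_l\langle L^\dagger L\rangle.$$

As in [17], we express the entropy production through the logarithmic mean, here using

$$(a-a')\log\frac a{a'}=\int_0^1d\theta\,\frac{(a-a')^2}{\theta a+(1-\theta)a'}.$$

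Equation (S3) becomes

$$J(\rho)=\frac12\int_0^1d\theta\sum_{k,l}\ \sum_{L\in\{c_j,c_j^\dagger\}}\frac{|\ell_{kl}(L)|^2}{h_{kl\theta}(L)}=\frac12\int_0^1d\theta\sum_{k,l}\|\ell_{kl}\|_{kl\theta}^2.\tag{S5}$$

The terms with $c_j^\dagger$ equal those with $c_j$ after exchanging $k\leftrightarrow l$ and $\theta\leftrightarrow1-\theta$. The last norm is the one dual to $h_{kl\theta}$. The second equality holds because $\{c_j,c_j^\dagger\}$ is an orthogonal basis for every $h_{kl\theta}$.

**Step 4: restriction to a subsystem.** Let $b_1,\dots,b_m$ put $\sigma_A$ in normal form, and complete them to canonical modes $b_1,\dots,b_N$. Let $\mathrm{Tr}'$ trace out the last $N-m$ modes. A subscript $A$ marks the objects of Steps 2 and 3 built from $\sigma_A$ and $\rho_{AR}$.

For $L\in\mathcal L_A$, the element $M=\Gamma L-\Gamma_AL$ has zero bracket with $\mathcal L_A$. It therefore involves only traced modes, and $\mathrm{Tr}'[M,\rho]_\mp=0$. To check this for fermions, test against an operator $Y$ of $AR$. The result, $\mathrm{Tr}\,\rho\{Y,M\}$, vanishes by anticommutation for odd $Y$ and by parity for even $Y$. Hence

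$$\mathrm{Tr}'X(L)=X_A(L),\qquad L\in\mathcal L_A.\tag{S6}$$

Now write Eq. (S4) in the basis $b_i$. The terms with $i>m$ vanish under $\mathrm{Tr}'$, because $b_i$ and $b_i^\dagger$ commute with the test operators $Y$. For fermions these terms are even, so only even $Y$ need be tested.

By Eq. (S6), the remaining terms give $\mathrm{Tr}'\mathcal G\rho=\mathcal G_A\rho_{AR}$. Consequently Eq. (S2) also holds for the subsystem, with $J_A$ evaluated on the marginals of the same $\rho_u$.

**Step 5: comparison.** For $\alpha,\alpha'>0$, completing the square in each matrix element gives

$$\sum_{k,l}\frac{|\langle l|X|k\rangle|^2}{\alpha q_k+\alpha'q_l}=\sup_{Y\text{ bounded}}\Big\{2\,\mathrm{Re}\,\mathrm{Tr}\,Y^\dagger X-\alpha\,\mathrm{Tr}\,\rho Y^\dagger Y-\alpha'\,\mathrm{Tr}\,\rho YY^\dagger\Big\}.$$

Restricting $Y$ to $AR$ yields the same expression for $\mathrm{Tr}'X$ and $\rho_{AR}$. The expression therefore decreases under partial trace, a known monotonicity property [18].

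Apply this to each term of the first form of Eq. (S5) for $J_A$, using Eq. (S6) with $\alpha=\theta\langle LL^\dagger\rangle$ and $\alpha'=(1-\theta)\langle L^\dagger L\rangle$. The basis $\{b_i,b_i^\dagger\}_{i\le m}$ of $\mathcal L_A$ is orthogonal for every $h_{kl\theta}$, so

$$J_A(\rho_{AR})\le\frac12\int_0^1d\theta\sum_{k,l}\big\|\ell_{kl}|_{\mathcal L_A}\big\|_{kl\theta}^2.\tag{S7}$$

This holds for each of the subsystems $\mathcal L_A(s)$.

Since $\mathcal L_A(s)$ is closed under adjoints, Eq. (S1) holds for the form $\langle LL^\dagger\rangle$ as well as for $\langle L^\dagger L\rangle$. That inequality is linear in the form, so it holds for every $h_{kl\theta}$ with the same constant $\eta_t$.

By the duality that gave Eq. (S1), the $h_{kl\theta}$-orthogonal projectors onto $\mathcal L_A(s)$ have a time average of norm at most $\eta_t$. Thus

$$\frac1t\int_0^tds\,\big\|\ell_{kl}|_{\mathcal L_A(s)}\big\|_{kl\theta}^2\le\eta_t\|\ell_{kl}\|_{kl\theta}^2.$$

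With Eqs. (S5) and (S7), this gives $\overline{J_A}_t\le\eta_tJ$. Integrating along $\rho_u$ proves Eq. (5), and a trivial $R$ gives Eq. (4).

### Unexcited modes

In Case 2 we define $P(s)$ on the quotient of $\mathcal L$ by the vectors of zero norm. In CM the proof applies directly to the phase space of the excited modes.

In QM, give the unexcited modes a population $\zeta>0$ and let $\zeta\to0$. For $|S|\ge m$, the limiting norm is almost surely positive definite on $\mathcal L_A$, so the best constant in Eq. (S1) converges. If the limiting right side of Eq. (5) is finite, then $\rho$ leaves these modes empty, and the relative entropy on that side converges too. Lower semicontinuity handles the left side.

## II. Optimality of the constant

### Classical case

Translate $\sigma$ by a vector $v$ in the coordinates $y$. The global and marginal relative entropies are $|v|^2/2$ and $|P(s)v|^2/2$. A top eigenvector of $\overline P_t$ gives equality in Eq. (4).

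### Quantum case

Let $R$ be a qubit or one fermionic mode, with lowering operator $a_R$. For $M\in\mathcal L$ with $\|M\|=1$, set

$$\rho=\frac{V(\sigma\otimes|0\rangle\langle0|)V^\dagger}{1+\zeta},\qquad V=1+\sqrt\zeta\,a_R^\dagger M.$$

Fix a subsystem with projector $P$, and write $M=M_A+M'$ with $M_A=PM$. With $\mathcal S$ the von Neumann entropy,

$$D(\rho_{AR}\|\sigma_A\otimes\rho_R)=\mathcal S(\rho_R)-\mathrm{Tr}\,\rho_A\log\sigma_A-\mathcal S(\rho_{AR}).$$

As $\zeta\to0$, the first two terms add up to $\zeta\log(1/\zeta)+\mathcal S(\sigma_A)+\mathcal O(\zeta)$.

Since $\langle LM'\rangle=0$ for all $L\in\mathcal L_A$, Wick's theorem gives $\langle YM'\rangle=0$ for all operators $Y$ of $A$. The terms linear in $M'$ therefore drop out of the marginal, leaving

$$\rho_{AR}=(1-p)\rho'+p\rho'',\qquad p=\frac{\zeta\|M'\|^2}{1+\zeta}.$$

Here $\rho'$ is built from $\sigma_A$ and $M_A$ as $\rho$ is from $\sigma$ and $M$. The state $\rho''$ is independent of $\zeta$. It has finite mean occupation numbers, hence finite entropy.

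The nonzero spectrum of $\rho'$ is that of the state $\xi\propto\sigma_A+\zeta\sigma_A^{1/2}M_A^\dagger M_A\sigma_A^{1/2}$. Concavity bounds $\mathcal S(\xi)$ from below, and $\mathcal S(\xi)\le-\mathrm{Tr}\,\xi\log\sigma_A$ bounds it from above. Together they give $\mathcal S(\rho')=\mathcal S(\sigma_A)+\mathcal O(\zeta)$.

Mixing adds at most the binary entropy of $p$, which is $\|M'\|^2\zeta\log(1/\zeta)+\mathcal O(\zeta)$. Hence

$$D(\rho_{AR}\|\sigma_A\otimes\rho_R)\ge\|PM\|^2\,\zeta\log(1/\zeta)-\mathcal O(\zeta).$$

For the whole system $p=0$, so $D(\rho\|\sigma\otimes\rho_R)=\zeta\log(1/\zeta)+\mathcal O(\zeta)$. By Fatou's lemma, any valid constant in Eq. (5) is at least $\overline{\|PM\|^2}_t$. The maximum of this quantity over $M$ is $\eta_t$.

## III. Derivation of Eqs. (6) and (7)

We use the standard duality between entropy and exponential moments [10,13]. Let $\mathbb P$ be the law of the initial condition. Let $\mathbb P'$ have density proportional to $e^{\lambda\overline O_t/\eta_t}$ with respect to $\mathbb P$, and let $\rho'$ be the average initial state under $\mathbb P'$.

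Data processing and operator monotonicity of the logarithm give

$$D(\rho'\|\sigma)\le D(\mathbb P'\|\mathbb P)+\log\kappa.$$

Applying the classical variational inequality to a measurement of $O$ at time $s$ gives

$$\lambda\,\mathbb E'O(s)\le\log\langle e^{\lambda O}\rangle_{\sigma(s)}+D(\rho_A'(s)\|\sigma_A(s)).$$

We average over $s$ and use Eq. (4) and concavity of the logarithm:

$$\log\mathbb E\,e^{\lambda\overline O_t/\eta_t}=\frac\lambda{\eta_t}\mathbb E'\overline O_t-D(\mathbb P'\|\mathbb P)\le\log\kappa+\frac1{\eta_t}\log\overline{\langle e^{\lambda O}\rangle}_t.$$

This is Eq. (6). Hoeffding's lemma bounds the last logarithm by $\lambda\overline{\langle O\rangle}_t+\lambda^2\Delta^2/8$. Markov's inequality with $\lambda=\pm4\epsilon/\Delta$ then gives Eq. (7).

The case $t=\infty$ follows by dominated convergence in Eq. (6). The classical microcanonical proof is identical, with $2\eta_t$ in place of $\eta_t$.

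## IV. Derivation of Eq. (8)

For stationary $\sigma$, the evolution $U_s=\sum_\nu e^{-i\nu s}\Pi_{\{\nu\}}$ is unitary on $\mathcal L$, and $P(s)=U_sPU_{-s}$ with $P=P(0)$. Hence $\overline P_\infty=\sum_\nu\Pi_{\{\nu\}}P\Pi_{\{\nu\}}$, whose norm is $w(0)$.

Put $\delta=2\pi/t$ and $\operatorname{sinc}x=\sin x/x$. Choose a unit vector $L\in\mathcal L_A$ and an interval with center $\nu_0$ that attain $w(\delta)$. Inserting $L_s=e^{i\nu_0s}U_sL$ in Eq. (S1) gives

$$\eta_t\ge\sum_\nu\|\Pi_{\{\nu\}}L\|^2\operatorname{sinc}^2\frac{(\nu-\nu_0)t}2\ge\frac4{\pi^2}w(\delta).$$

For the upper bound we use a band-limited majorant, as in the large sieve:

$$\phi(s)=\frac{\pi^2}4\operatorname{sinc}^2\frac{\pi(s-t/2)}t.$$

It is at least $1$ on $[0,t]$ and has integral $\pi^2t/4$. Its Fourier transform is supported in $[-\delta,\delta]$.

Split $M\in\mathcal L$ into components $M_k$ with frequencies in $[k\delta,(k+1)\delta)$. Cross terms with $|k-l|\ge2$ vanish when integrated against $\phi$. Separating even and odd $k$ therefore gives

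$$\frac1t\int_0^tds\,\|PU_{-s}M\|^2\le\frac2t\sum_k\int ds\,\phi(s)\|PU_{-s}M_k\|^2\le\frac{\pi^2}2w(\delta)\|M\|^2.$$

## V. Derivation of Eqs. (9)–(13)

For rotated or local modes, let $v_j=(C_{kj})_{k\in A}$. The spans of the $o_j$ and of the $o_j^*$ are orthogonal, and both are preserved by $P$ and $\Pi_I$. Consequently

$$w(\delta)=\max_g\max_{|I|=\delta}\ \sup_{u\ne0}\ \frac{\sum_{\omega_j\in I}g_j|u\cdot v_j|^2}{\sum_jg_j|u\cdot v_j|^2}.\tag{S8}$$

### Randomly rotated modes

Equation (S8) depends only on the span of $m$ rows of $C$. We may therefore replace the $v_j$ by independent standard Gaussian vectors, real or complex.

For weights $a_j\in[0,1]$ with sum $a$, we have, with probability at least $1-2e^{-x}$,

$$\Big\|\sum_ja_jv_jv_j^\dagger-a\mathbb 1\Big\|\le K_0\big(\sqrt{a(m+x)}+m+x\big).\tag{S9}$$

This follows from Bernstein's inequality for $\sum_ja_j(|u\cdot v_j|^2-1)$ and a union bound over a $1/4$-net of at most $9^{2m}$ unit vectors [19].

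Fix a family $g$, normalized by $\max_jg_j=1$. Let $G=\sum_jg_j$, and let $G_\delta\ge1$ be the largest weight of a window of width $\delta$. Order the modes with $g_j>0$ by frequency. Cut them into consecutive blocks of weight in $[G_\delta,G_\delta+1)$, allowing the last block to be lighter. There are at most $G+1$ blocks, and a window meets at most two of them.

Apply Eq. (S9), with $x=\log(12G^3)$, to each block and to the full sum. The total failure probability is at most $1/(2G^2)$. On the complementary event, for $|u|=1$, every numerator in Eq. (S8) is $\mathcal O(G_\delta+m+\log G)$.

If $G$ exceeds a suitable constant times $m+\log G$, the denominator is at least $G/2$. Otherwise we use the fact that the ratio is at most $1$. In both cases the ratio is $\mathcal O((G_\delta+m+\log G)/G)$.

Finally, $G\ge N^*$, $G_\delta/G\le f(\delta)$, and $(m+\log G)/G$ decreases in $G$. A union bound over the two families, with Eq. (8), proves Eq. (9). Equation (10) follows.

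### Initial conditions far from equilibrium

The norms on $\mathcal L$ defined by $\sigma$ and $\gamma$ agree within constant factors. By Eq. (S1), so do the corresponding values of $\eta_t$. Since $\gamma$ is stationary with $N^*=N$, Eq. (10) holds for $\sigma$.

At time $s$ the covariance matrix of the rotated modes is $T\hat\nu T^\dagger$, where $\hat\nu=\mathrm{diag}(\nu_k)$ and $T=C\,\mathrm{diag}(e^{-i\omega_js})\,C^\dagger$. The map $Z\mapsto\mathbb E_C\,TZT^\dagger$ commutes with all unitary conjugations. It therefore fixes the identity and multiplies traceless matrices by a scalar $a$. Taking the trace of this map gives

$$a=\frac{N^2|\chi(s)|^2-1}{N^2-1},\qquad\chi(s)=\frac1N\sum_je^{-i\omega_js}.$$

Each entry of $T\hat\nu T^\dagger$ is a Lipschitz function of $C$ in Hilbert–Schmidt norm, with constant $4\max_k\nu_k$. A function on $U(N)$ with bounded Lipschitz constant has variance $\mathcal O(1/N)$ [20].

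Let $\lambda_i$ be the eigenvalues of the $m\times m$ block belonging to $A$. They lie in the same compact interval as the $\nu_k$. We have $D(\sigma_A(s)\|\gamma_A)=\sum_id(\lambda_i)$, where the one-mode relative entropy $d$ is smooth and has a double zero at $\nu_{\rm av}$. Hence

$$\mathbb E_C\,D(\sigma_A(s)\|\gamma_A)=\mathcal O\Big(\mathbb E_C\sum_i(\lambda_i-\nu_{\rm av})^2\Big)=\mathcal O\big(m|\chi(s)|^4+m^2/N\big).$$

Apply Eq. (8) to the state $\gamma$ and the single mode $N^{-1/2}\sum_jo_j$, whose normalized autocorrelation is $\chi$. This gives $\overline{|\chi|^2}_t=\mathcal O(\log N/N+1/t)$, and Eq. (11) follows.

For a fixed classical phase point, $\tilde o_1(s)=\sum_jC_{1j}o_j(0)e^{-i\omega_js}$ is a linear function of the row $(C_{1j})_j$, which is uniform on a sphere. The spherical version of Eq. (7) applies with this row as the random variable. Here $w(\delta)=f(\delta)$, so Eq. (8) gives the bound stated in Case 3.

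### Deterministic Hamiltonians

Unitarity of $C$ gives $\sum_j|u\cdot v_j|^2=|u|^2$. For a non-degenerate spectrum, Eq. (S8) at $\delta=0$ is therefore within a factor $r$ of $\max_j|v_j|^2$. This is Eq. (12).

For the chain with fixed ends, $p_k=\sum_jC_{kj}\hat p_j$ with

$$C_{kj}=\sqrt{\frac2{N+1}}\sin\frac{\pi kj}{N+1},\qquad\omega_j=2\sin\frac{\pi j}{2N+2}.$$

In the Gibbs state the normal momenta $\hat p_j$ are independent and have equal variance. Each splits into two orthogonal components of equal norm, with frequencies $\pm\omega_j$. Thus

$$\eta_\infty=\frac12\max_j\sum_{k\in A}C_{kj}^2\le\frac m{N+1}.$$

The microcanonical version of Eq. (7), with $m=1$, now gives Eq. (13). A window of width $\delta$ contains $\mathcal O(1+N\sqrt\delta)$ of these frequencies. Hence $w(\delta)=\mathcal O(m/N+m\sqrt\delta)$, and Eq. (8) gives the finite-time estimate.
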